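\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\cP{\mathcal{P}}
\newcommand\gap{\mathsf{gap}}
\newcommand\cost{\mathsf{cost}}
\newcommand\set{\mathsf{set}}

\title{The Cost of Symmetry for Hypergraph Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group act on an $r$-partite hypergraph and preserve its parts. Klyachko and Terekhov showed that the smallest invariant vertex cover is at most $r/2$ times as large as the smallest vertex cover. They asked whether this bound and its generalizations are sharp. The question was open already for $r=3$, where their example has ratio $4/3$. We answer it with the following results:
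\begin{enumerate}
    \item The constant $r/2$ is optimal for every $r$. Moreover, we find the exact worst ratio for groups of each order $q$, and show that the cyclic group attains it.
    \item For every class of hypergraphs defined by the way edges meet a vertex partition, the worst ratio equals the integrality gap of the covering linear program on that class.
    \item This worst ratio is approached along every sequence of finite groups whose orders tend to infinity.
\end{enumerate}
\end{abstract}

\section{Introduction}
A hypergraph with many automorphisms need not have a minimum vertex cover that respects them. Klyachko and Luneva~\cite{KL} studied how much larger a cover must be if it is required to be invariant, and called this the cost of symmetry. For edges of size at most $r$ the cost is at most a factor of $r$. Recently, Klyachko and Terekhov~\cite{KT} improved the factor to $r/2$ for $r$-partite hypergraphs, proved similar bounds for other classes, and left the sharpness of these bounds open. In this paper we determine the optimal factors.

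\subsection{Invariant Covers}
Our hypergraphs are finite, have at least one edge, and have no empty edge.

\begin{definition}
A cover of a hypergraph $H=(V,E)$ is a set of vertices that meets every edge, and $\tau(H)$ is the least size of a cover. A fractional cover is a map $x\colon V\to[0,1]$ with $\sum_{v\in e}x_v\geq 1$ for all $e\in E$, and $\tau^*(H)$ is the least value of $\sum_v x_v$ over fractional covers.

If a group $G$ acts on $H$ by automorphisms, then $\tau_G(H)$ is the least size of a $G$-invariant cover.
\end{definition}

\begin{definition}
Let $\cP\subseteq\Z_{\geq 0}^k$ be a finite nonempty set of nonzero vectors. A $\cP$-hypergraph is a hypergraph together with a partition $V=V_1\cup\ldots\cup V_k$ such that $(|e\cap V_1|,\ldots,|e\cap V_k|)\in\cP$ for every edge $e$. When $k=r$ and $\cP=\{0,1\}^r\setminus\{0\}$, we call it $r$-partite.

An action of a group on a $\cP$-hypergraph always means an action by automorphisms that map each part to itself.
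\end{definition}

Lov\'asz~\cite{Lovasz} proved that $\tau(H)\leq\frac r2\tau^*(H)$ for $r$-partite $H$. Aharoni, Holzman and Krivelevich~\cite{AHK} showed that the constant is sharp, although it is not attained for $r\geq 3$, and extended the inequality to several other classes. The result of~\cite{KT} is the symmetric analogue $\tau_G(H)\leq\frac r2\tau(H)$. In~\cite[Section 4]{KT} the authors give a tripartite example with $\tau_G(H)/\tau(H)=4/3$, and ask whether the ratio can exceed $3/2-\eps$ for every $\eps>0$.

\subsection{Main Results}
For integers $r\geq 2$ and $q\geq 1$, write $2q-2=a_1+\ldots+a_r$ as a sum of nonnegative integers that differ from each other by at most $1$, and put
\begin{equation}\label{eq:c}
c(r,q)=\frac{q}{r}\sum_{i=1}^{r}\frac{1}{a_i+1}.
\end{equation}
Our first result says that this is exactly the cost of symmetry for groups of order $q$.

\begin{thm}\label{thm:exact}
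Let $r\geq 2$ and $q\geq 1$.
\begin{enumerate}
    \item \textbf{Upper bound:} If a group $G$ of order $q$ acts on an $r$-partite hypergraph $H$, then $\tau_G(H)\leq c(r,q)\,\tau(H)$.
    \item \textbf{Lower bound:} There is an $r$-partite, $r$-uniform hypergraph $H$ on $O_r(q^2)$ vertices, with a free action of $\Z_q$, such that $\tau_{\Z_q}(H)=c(r,q)\,\tau(H)$.
\end{enumerate}
Furthermore, $c(r,q)\geq\frac{rq}{2q+r-2}$, and $c(r,q)<\frac r2$ whenever $r\geq 3$.
\end{thm}

Letting $q\to\infty$ answers the question of~\cite{KT} in the affirmative, for all $r$. For $r=3$, the orders $q=2,3,4$ all give $4/3$, and the first improvement is $c(3,5)=25/18$.

\subsubsection{General Classes and General Groups}
For a family $\cP$ and a finite group $G$, define
\[
\gap(\cP)=\sup_H\frac{\tau(H)}{\tau^*(H)},
\qquad
\cost(\cP,G)=\sup_H\frac{\tau_G(H)}{\tau(H)}.
\]
The first supremum is over $\cP$-hypergraphs, and the second is over $\cP$-hypergraphs with an action of $G$. Our second result shows that the two extremal problems have the same answer.

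\begin{thm}\label{thm:transfer}
For every $\cP$ we have $\sup_G\cost(\cP,G)=\sup_{q}\cost(\cP,\Z_q)=\gap(\cP)$.
\end{thm}

The examples behind Theorems~\ref{thm:exact} and~\ref{thm:transfer} rely on a group element of large order. One might therefore expect groups such as $\Z_2^s$ to be cheaper. Our third result shows that asymptotically they are not.

\begin{thm}\label{thm:allgroups}
For every $\cP$ and $\eta>0$ there is $q_0$ such that every finite group $G$ of order at least $q_0$ satisfies $\cost(\cP,G)\geq\gap(\cP)-\eta$. For $r$-partite hypergraphs and groups of sufficiently large order $q$, we have
\[
\cost(\cP,G)\geq\frac r2-O_r\left(\frac{\log\log q}{\log q}\right).
\]
\end{thm}

\begin{remark}
For cyclic groups, Theorem~\ref{thm:exact} gives the smaller error term $O_r(1/q)$. We do not know the true rate of convergence for groups such as $\Z_2^s$.
\end{remark}

\subsection{Other Implications}
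\paragraph{The classes of Aharoni, Holzman and Krivelevich:} Among the classes treated in~\cite{AHK} are hypergraphs of bounded rank that satisfy $|e\cap V_i|\leq p_i$, that are $k$-colourable, or that are strongly $k$-colourable. Once the partition or colouring is fixed, each of these is the class of $\cP$-hypergraphs for some $\cP$. By Theorem~\ref{thm:transfer}, a bound $\tau_G\leq\gamma\tau$ holds on such a class if and only if $\tau\leq\gamma\tau^*$ does. In particular, the symmetric analogue of a bound is sharp exactly when the bound itself is sharp.

\paragraph{Canonical choices of a cover:} Enlarging $G$ cannot decrease $\tau_G$, so our lower bounds also hold for the group of all automorphisms that preserve the parts. Now consider any rule that assigns a cover to each $\cP$-hypergraph and commutes with isomorphisms. Its output is invariant under that group. Hence its approximation ratio is at least $\gap(\cP)$, whatever its running time.

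\subsection{Techniques}
\subsubsection{The Exact Bound}
Averaging a cover over a group of order $q$ gives an invariant fractional cover whose values are multiples of $1/q$. As in~\cite{Lovasz,AHK}, we round it by choosing one threshold in each part, which preserves invariance. To lose nothing, we need random integer thresholds that are uniformly distributed and have a constant sum. Questions of this kind are known as joint mixability~\cite{WW}. We obtain our thresholds from the standard fact that an invariant vector in a tensor product of irreducible representations has uniform marginals.

For the lower bound we run the averaging step backwards. Given a hypergraph and a fractional cover $x$, we replace each vertex $v$ by a copy of $\Z_q$ and mark an arc of length $qx_v$ in it. The arcs over an edge can be laid end to end so that they cover the cycle, as in systematic sampling~\cite{Madow}, and we lift the edge using these offsets. The marked arcs then form an integral cover of size $q\sum_v x_v$, while an invariant cover must consist of whole cycles. We apply this to a variant of the integrality gap example of~\cite{AHK}.

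Lifts play a similar role in lower bounds for local algorithms, see for example~\cite{GHS}. Theorem~\ref{thm:transfer} is also close in spirit to the work of Ene, Vondr\'ak and Wu~\cite{EVW}. They relate integrality gaps to the symmetry gap of~\cite{Vondrak}, which concerns symmetric fractional solutions of a multilinear relaxation.

\subsubsection{Arbitrary Groups}
A general group has nothing that plays the role of arcs, so we use all of its subsets, weighted by a biased measure. This is the biased long code of~\cite{DS,KR}, with the biases taken from a fractional cover as in~\cite{KMTV,GSS}. A dictatorship gives a small cover. An invariant cover gives monotone families with a transitive symmetry, and these have sharp thresholds by a theorem of Friedgut and Kalai~\cite{FK}. A coupling with biased marginals then shows that the long codes which the cover almost fills form a cover of the original hypergraph.

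\paragraph{Statement of AI Use:} This manuscript, including its proofs, was produced by an AI model.

\section{Preliminaries}
\paragraph{Notations:} We write $[n]=\{1,\ldots,n\}$. An action is free if no element other than the identity fixes a vertex. Since $\tau^*(H)$ is the value of a linear program with rational data, it is attained by a rational fractional cover.

\subsection{Representations of $SU(2)$}
Let $W_a$ be the space of complex homogeneous polynomials of degree $a$ in two variables $x,y$. The group $SU(2)$ acts on $W_a$ by linear substitutions, and this representation is irreducible~\cite[Chapter 4]{Hall}. We fix an invariant inner product on $W_a$. The monomials $x^uy^{a-u}$, for $0\leq u\leq a$, are eigenvectors of the diagonal subgroup with distinct characters, so they form an orthogonal basis. By Schur's lemma, an operator on $W_a$ that commutes with the action is a scalar.

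\subsection{Biased Measures}
For a finite set $X$ and $p\in[0,1]$, let $\mu_p$ be the distribution of a random subset of $X$ that contains each element independently with probability $p$. A family $\mathcal{F}$ of subsets of $X$ is monotone if it is closed under taking supersets. It is transitive if it is invariant under a transitive group of permutations of $X$. We need the following theorem of Friedgut and Kalai~\cite[Theorem 2.1]{FK}.

\begin{thm}\label{thm:FK}
There is an absolute constant $K>0$ with the following property. Let $|X|=q\geq 2$, let $\mathcal{F}$ be monotone and transitive, and let $0<\eps<1/2$. If $\mu_p(\mathcal{F})>\eps$ and
\[
p+K\frac{\log(1/(2\eps))}{\log q}\leq p'\leq 1,
\]
then $\mu_{p'}(\mathcal{F})>1-\eps$.
\end{thm}

\section{The Exact Bound and the Integrality Gap}
This section contains the proofs of Theorems~\ref{thm:exact} and~\ref{thm:transfer}.

\subsection{Cyclic Lifts}
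Both lower bounds come from the following lemma.

\begin{lemma}\label{lem:lift}
Let $H=(V,E)$ be a $\cP$-hypergraph, and let $\ell\colon V\to\{0,\ldots,q\}$ satisfy $\sum_{v\in e}\ell(v)\geq q$ for all $e\in E$. Then there is a $\cP$-hypergraph $\widetilde H$ on $V\times\Z_q$, with a free action of $\Z_q$, such that
\[
\tau(\widetilde H)\leq\sum_{v\in V}\ell(v),
\qquad
\tau_{\Z_q}(\widetilde H)=q\,\tau(H).
\]
\end{lemma}
\begin{proof}
The parts of $\widetilde H$ are the sets $V_i\times\Z_q$. For each edge $e\in E$, fix an ordering $v_1,\ldots,v_t$ of its vertices and put $s_i=\ell(v_1)+\ldots+\ell(v_{i-1})$, so that $s_1=0$. We include in $\widetilde H$ the edges
\[
e_z=\{(v_i,\,z-s_i)~|~i\in[t]\},\qquad z\in\Z_q.
\]
Each $e_z$ meets the parts in the same pattern as $e$. The group $\Z_q$ acts freely by shifting the second coordinate, and this action permutes the edges $e_z$.

Let $C=\{(v,j)~|~0\leq j<\ell(v)\}$, so that $|C|=\sum_v\ell(v)$. Consider an edge $e_z$, and view $z$ as an integer in $\{0,\ldots,q-1\}$. As $\sum_i\ell(v_i)\geq q$, some $i$ satisfies $s_i\leq z<s_i+\ell(v_i)$. Then $(v_i,z-s_i)\in C$, so $C$ is a cover.

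Finally, the invariant sets of vertices are the sets $S\times\Z_q$ with $S\subseteq V$. Such a set covers $\widetilde H$ if and only if $S$ covers $H$.
\end{proof}

\subsection{Uniform Thresholds with a Constant Sum}
The upper bound in Theorem~\ref{thm:exact} uses the following coupling.

\begin{lemma}\label{lem:mix}
Let $a_1,\ldots,a_r$ and $n$ be nonnegative integers with $\sum_i a_i=2n$ and $a_i\leq n$ for all $i$. Then there is a distribution over tuples $(u_1,\ldots,u_r)$ such that
\begin{enumerate}
    \item Each $u_i$ is uniform on $\{0,\ldots,a_i\}$.
    \item With probability $1$, $u_1+\ldots+u_r=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j_1\leq\ldots\leq j_{2n}$ be the sorted list in which each $i\in[r]$ appears $a_i$ times. Since $a_i\leq n$, we have $j_t\neq j_{t+n}$ for all $t\in[n]$. Hence
\[
\psi=\prod_{t=1}^{n}\left(x_{j_t}y_{j_{t+n}}-x_{j_{t+n}}y_{j_t}\right)
\]
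is a nonzero polynomial. It is homogeneous of degree $a_i$ in $(x_i,y_i)$, so it is an element of $W_{a_1}\otimes\ldots\otimes W_{a_r}$. Each factor is a $2\times2$ determinant, so $\psi$ is invariant under the simultaneous action of $SU(2)$.

Scale $\psi$ to have norm $1$ and expand it in the orthonormal basis of normalized monomials. Give the tuple $(u_1,\ldots,u_r)$ probability equal to the squared absolute value of the coefficient of the normalized monomial $\prod_i x_i^{u_i}y_i^{a_i-u_i}$. Every monomial of $\psi$ has total degree $n$ in the $x$-variables, which proves the second item.

For the first item, fix $i$. Arrange the coefficients in a matrix $M$ whose rows are indexed by $u_i$ and whose columns are indexed by the other coordinates. Invariance of $\psi$ says that $U_gM(U'_g)^{T}=M$ for all $g\in SU(2)$, where $U_g$ and $U'_g$ are the unitary matrices by which $g$ acts on $W_{a_i}$ and on the product of the other factors. It follows that $U_gMM^*U_g^*=MM^*$, so $MM^*$ is a scalar matrix by Schur's lemma. Its diagonal is the distribution of $u_i$, which is therefore uniform.
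\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
\paragraph{The upper bound:} Let $C$ be a minimum cover of $H=(V,E)$, and define $\ell(v)=|\{g\in G~|~gv\in C\}|$. The function $\ell$ is constant on orbits, and
\begin{equation}\label{eq:levels}
\sum_{v\in V}\ell(v)=q\,\tau(H),
\qquad
\sum_{v\in e}\ell(v)=\sum_{g\in G}|ge\cap C|\geq q\quad\text{for all }e\in E.
\end{equation}
Take $a_1,\ldots,a_r$ as in~\eqref{eq:c}. As $r\geq 2$ we have $a_i\leq\lceil(2q-2)/r\rceil\leq q-1$, so Lemma~\ref{lem:mix} applies with $n=q-1$. Sample $(u_1,\ldots,u_r)$ from it, sample an independent uniform permutation $\rho$ of $[r]$, and let
\[
S=\bigcup_{i=1}^r\{v\in V_i~|~\ell(v)>u_{\rho(i)}\}.
\]
The set $S$ is invariant, because $G$ preserves both $\ell$ and the parts. An edge $e$ has at most one vertex in each part, so if it missed $S$ we would have $\sum_{v\in e}\ell(v)\leq\sum_iu_i=q-1$. This contradicts~\eqref{eq:levels}, so $S$ is a cover. For each vertex $v$,
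\[
\Pr[v\in S]=\frac1r\sum_{j=1}^r\Pr[u_j<\ell(v)]\leq\frac1r\sum_{j=1}^r\frac{\ell(v)}{a_j+1}=c(r,q)\frac{\ell(v)}{q}.
\]
Summing over $v$ and using~\eqref{eq:levels} gives $\mathbb{E}|S|\leq c(r,q)\,\tau(H)$, so some outcome $S$ is at most this large.

\paragraph{The lower bound:} Put $m=\lfloor(2q-2)/r\rfloor+1$ and $b=2q-2-r(m-1)$. Then $m\leq q$ and $rm\geq 2q-1$. Exactly $b$ of the $a_i$ equal $m$ and the others equal $m-1$, so
\begin{equation}\label{eq:c2}
c(r,q)=\frac qr\left(\frac{r-b}{m}+\frac{b}{m+1}\right)=\frac{2q\,(rm-q+1)}{r\,m(m+1)}.
\end{equation}
We define an $r$-partite, $r$-uniform hypergraph $H_{r,q}$ in which each vertex $v$ has a level $\ell(v)$. Each part consists of one vertex of each level $1,\ldots,m$, together with $rm$ vertices of level $0$. The edges are the sets that have one vertex in each part and total level at least $q$. Edges exist since $rm\geq q$.

\begin{claim}\label{claim:base}
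$\tau(H_{r,q})\geq rm-q+1$.
\end{claim}
\begin{proof}
Let $S$ be a cover. If $S$ contains a whole part, then $|S|\geq rm$ and we are done. Otherwise, pick in each part a vertex outside $S$ of the largest possible level, and denote these levels by $u_1,\ldots,u_r$. The chosen vertices do not form an edge, so $\sum_iu_i\leq q-1$. The cover contains the $m-u_i$ vertices of higher level in part $i$, so $|S|\geq rm-(q-1)$.
\end{proof}

The levels in $H_{r,q}$ add up to $rm(m+1)/2$. Apply Lemma~\ref{lem:lift} with $\cP=\{(1,\ldots,1)\}$. We get an $r$-partite, $r$-uniform hypergraph $H$ on $r(r+1)mq=O_r(q^2)$ vertices with
\[
\tau(H)\leq\frac{rm(m+1)}{2},\qquad\tau_{\Z_q}(H)\geq q(rm-q+1).
\]
By~\eqref{eq:c2} we have $\tau_{\Z_q}(H)\geq c(r,q)\,\tau(H)$, and the upper bound turns this into an equality.

\paragraph{The estimates on $c(r,q)$:} Since $\sum_i(a_i+1)=2q+r-2$, the Cauchy--Schwarz inequality gives $\sum_i\frac1{a_i+1}\geq\frac{r^2}{2q+r-2}$, which is the first estimate. By~\eqref{eq:c2}, the inequality $c(r,q)<r/2$ is equivalent to
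\[
(rm-2q)^2+r^2m-4q>0.
\]
For $r\geq3$ we have $r^2m\geq 3\max(2q-1,3)>4q$, so it holds. \qed

\subsection{Proof of Theorem~\ref{thm:transfer}}
Let $H$ be a $\cP$-hypergraph, let $x$ be an optimal rational fractional cover, and let $q$ be a common denominator of its values. Lemma~\ref{lem:lift} with $\ell=qx$ gives $\cost(\cP,\Z_q)\geq\tau(H)/\tau^*(H)$. Thus $\sup_q\cost(\cP,\Z_q)\geq\gap(\cP)$, and it remains to show that $\cost(\cP,G)\leq\gap(\cP)$ for every finite group $G$.

Let $G$ act on a $\cP$-hypergraph $H=(V,E)$ whose edges have size at most $d$. As in~\eqref{eq:levels}, averaging a minimum cover over $G$ gives a fractional cover $x$ that is constant on orbits and has total value $\tau(H)$. For $M\in\mathbb{N}$, define a hypergraph $H'$ on $V\times[M]$ with parts $V_i\times[M]$. A set $e'$ is an edge of $H'$ if there is $e\in E$ such that
\[
|e'\cap(O\times[M])|=|e\cap O|\qquad\text{for every orbit }O.
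\]
Each orbit lies in one part, so $H'$ is a $\cP$-hypergraph. The map $(v,t)\mapsto x_v$ is a fractional cover of $H'$, so $\tau^*(H')\leq M\tau(H)$.

Let $S'$ be a minimum cover of $H'$. Let $S$ be the union of the orbits $O$ for which fewer than $d$ vertices of $O\times[M]$ lie outside $S'$. Suppose that an edge $e\in E$ misses $S$. Then for every orbit $O$ that meets $e$ we can choose $|e\cap O|$ vertices of $O\times[M]$ outside $S'$. Together they form an edge of $H'$ that misses $S'$, which is impossible. Hence $S$ is an invariant cover of $H$, and
\[
M\tau_G(H)\leq M|S|\leq|S'|+d|V|\leq\gap(\cP)\cdot M\tau(H)+d|V|.
\]
Dividing by $M$ and letting $M\to\infty$ finishes the proof. \qed

\section{The Result for Arbitrary Groups}
We derive Theorem~\ref{thm:allgroups} from the following substitute for Lemma~\ref{lem:lift}. Here $K$ is the constant from Theorem~\ref{thm:FK}.

\begin{thm}\label{thm:longcode}
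Let $H=(V,E)$ be a $\cP$-hypergraph whose edges have size at most $d$, where $d\geq 2$. Let $G$ be a group of order $q\geq 2$, let $0<\eps<1/d$, and let $\delta\geq K\log(1/(2\eps))/\log q$ be rational. Then there is a $\cP$-hypergraph $\widehat H$ with a free action of $G$ such that
\[
\frac{\tau_G(\widehat H)}{\tau(\widehat H)}\geq\frac{(1-\eps)\,\tau(H)}{\tau^*(H)+\delta|V|}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:allgroups}]
For the first assertion, fix $H$ with $\tau(H)/\tau^*(H)>\gap(\cP)-\eta/2$. Then fix $\eps$ and a rational $\delta>0$ so small that the bound in Theorem~\ref{thm:longcode} exceeds $\gap(\cP)-\eta$. The condition on $\delta$ holds for all sufficiently large $q$.

For the second assertion, put $n=\lceil\log q\rceil$ and take $H=H_{r,n}$ from Section~\ref{sec:exact}, with its parameter $m$. Dividing the levels by $n$ gives a fractional cover of value $L=rm(m+1)/(2n)$. We have $L\geq m$ because $rm\geq2n-1$, and therefore $|V|=r(r+1)m\leq r(r+1)L$. By Claim~\ref{claim:base} and~\eqref{eq:c2}, $\tau(H)\geq c(r,n)L$. For large $q$ we may apply Theorem~\ref{thm:longcode} with $d=r$, $\eps=1/n$ and $\delta=O(\log\log q/\log q)$. The resulting ratio is at least
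\[
\frac{(1-1/n)\,c(r,n)}{1+r(r+1)\delta}\geq\frac r2-O_r\left(\frac{\log\log q}{\log q}\right),
\]
where we used $c(r,n)\geq rn/(2n+r-2)$.
\end{proof}

\subsection{The Construction for Theorem~\ref{thm:longcode}}
Fix an optimal rational fractional cover $x$ of $H$, and put $p_v=\min(1,x_v+\delta)$. All biased measures below are on subsets of $G$. Choose a positive integer $N$ such that $N\mu_{p_v}(A)$ is an integer for all $v\in V$ and $A\subseteq G$. The hypergraph $\widehat H$ is defined as follows.
\begin{enumerate}
    \item Its vertices are the tuples $w=(v,A,t,g)$ with $v\in V$, $A\subseteq G$, $t\in[N\mu_{p_v}(A)]$ and $g\in G$. We say that $w$ lies over $v$, place it in the part of $v$, and define $\set(w)=Ag^{-1}$.
    \item For each $e\in E$, we include as an edge every set $\{w_v~|~v\in e\}$ such that $w_v$ lies over $v$ and $\bigcup_{v\in e}\set(w_v)=G$.
    \item The group acts by $h\cdot(v,A,t,g)=(v,A,t,hg)$.
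\end{enumerate}
We have $\set(h\cdot w)=\set(w)h^{-1}$, so the action maps edges to edges. It is free and preserves the parts. Each edge of $\widehat H$ meets the parts in the same pattern as the edge of $H$ it comes from, so $\widehat H$ is a $\cP$-hypergraph.

\subsection{Completeness Analysis}
We first exhibit a small cover, which need not be invariant.

\begin{lemma}\label{lem:completeness}
$\tau(\widehat H)\leq Nq\,(\tau^*(H)+\delta|V|)$.
\end{lemma}
\begin{proof}
The vertices $w$ for which $\set(w)$ contains the identity of $G$ form a cover. These are the tuples $(v,A,t,g)$ with $g\in A$, and their number is
\[
\sum_{v\in V}\sum_{A\subseteq G}N\mu_{p_v}(A)|A|=Nq\sum_{v\in V}p_v\leq Nq\,(\tau^*(H)+\delta|V|).\qedhere
\]
\end{proof}

\subsection{A Tool for the Soundness Analysis}
We use the arcs from Lemma~\ref{lem:lift} once more, now independently in each coordinate of the long code.

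\begin{lemma}\label{lem:coupling}
For every $e\in E$ there is a distribution over tuples $(B_v)_{v\in e}$ of subsets of $G$ such that
\begin{enumerate}
    \item Each $B_v$ has distribution $\mu_{x_v}$.
    \item With probability $1$, $\bigcup_{v\in e}B_v=G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place half-open arcs $I_v$ of length $x_v$, for $v\in e$, end to end on the circle $\mathbb{R}/\Z$. Their total length is at least $1$, so they cover the circle. Sample independent uniform points $\theta_g\in\mathbb{R}/\Z$ for $g\in G$, and take $B_v=\{g~|~\theta_g\in I_v\}$.
\end{proof}

\subsection{Soundness Analysis}
Together with Lemma~\ref{lem:completeness}, the next lemma proves Theorem~\ref{thm:longcode}.

\begin{lemma}\label{lem:soundness}
Every $G$-invariant cover $D$ of $\widehat H$ has size at least $(1-\eps)Nq\,\tau(H)$.
\end{lemma}
\begin{proof}
For $v\in V$, let $\mathcal{F}_v$ be the family of sets $B\subseteq G$ that are not contained in $\set(w)$ for any vertex $w\notin D$ lying over $v$. This family is monotone. Since $D$ is invariant and $\set(h\cdot w)=\set(w)h^{-1}$, the family is invariant under right translations, and so it is transitive. Define
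\[
S=\{v\in V~|~\mu_{x_v}(\mathcal{F}_v)\geq1/d\}.
\]

We claim that $S$ covers $H$. Suppose that an edge $e$ misses $S$, and sample $(B_v)_{v\in e}$ from Lemma~\ref{lem:coupling}. Each event $B_v\in\mathcal{F}_v$ has probability less than $1/d$, so there is an outcome in which none of them occurs. For this outcome, choose for each $v\in e$ a vertex $w_v\notin D$ over $v$ with $B_v\subseteq\set(w_v)$. The sets $\set(w_v)$ have union $G$, so the vertices $w_v$ form an edge of $\widehat H$ that misses $D$. This is a contradiction, and we conclude that $|S|\geq\tau(H)$.

Next, we show that $\mu_{p_v}(\mathcal{F}_v)>1-\eps$ for every $v\in S$. If $p_v=x_v+\delta$, this follows from Theorem~\ref{thm:FK}, as $\mu_{x_v}(\mathcal{F}_v)\geq1/d>\eps$. Otherwise $p_v=1$. In that case the family $\mathcal{F}_v$ is nonempty and monotone, so it contains $G$ and $\mu_1(\mathcal{F}_v)=1$.

Finally, let $A\in\mathcal{F}_v$. Every translate $Ag^{-1}$ also belongs to $\mathcal{F}_v$, so by the definition of $\mathcal{F}_v$ every vertex $(v,A,t,g)$ is in $D$. Therefore
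\[
|D|\geq\sum_{v\in S}\sum_{A\in\mathcal{F}_v}Nq\,\mu_{p_v}(A)\geq(1-\eps)Nq\,|S|\geq(1-\eps)Nq\,\tau(H).\qedhere
\]
\end{proof}

\begin{thebibliography}{KMTV11}

\bibitem[AHK96]{AHK}
R.~Aharoni, R.~Holzman, and M.~Krivelevich.
On a theorem of Lov\'asz on covers in $r$-partite hypergraphs.
\emph{Combinatorica}, 16(2):149--174, 1996.

\bibitem[DS05]{DS}
I.~Dinur and S.~Safra.
On the hardness of approximating minimum vertex cover.
\emph{Annals of Mathematics}, 162(1):439--485, 2005.

\bibitem[EVW13]{EVW}
A.~Ene, J.~Vondr\'ak, and Y.~Wu.
Local distribution and the symmetry gap: approximability of multiway partitioning problems.
In \emph{SODA}, 2013.

\bibitem[FK96]{FK}
E.~Friedgut and G.~Kalai.
Every monotone graph property has a sharp threshold.
\emph{Proceedings of the American Mathematical Society}, 124(10):2993--3002, 1996.

\bibitem[GHS13]{GHS}
M.~G\"o\"os, J.~Hirvonen, and J.~Suomela.
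Lower bounds for local approximation.
\emph{Journal of the ACM}, 60(5), 2013.

\bibitem[GSS15]{GSS}
V.~Guruswami, S.~Sachdeva, and R.~Saket.
Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs.
\emph{SIAM Journal on Discrete Mathematics}, 29(1):36--58, 2015.

\bibitem[Hal15]{Hall}
B.~C. Hall.
\emph{Lie Groups, Lie Algebras, and Representations}.
Springer, second edition, 2015.

\bibitem[KL21]{KL}
A.~A. Klyachko and N.~M. Luneva.
Invariant systems of representatives, or the cost of symmetry.
\emph{Discrete Mathematics}, 344(6), 2021.

\bibitem[KMTV11]{KMTV}
A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~K. Vishnoi.
On LP-based approximability for strict CSPs.
In \emph{SODA}, 2011.

\bibitem[KR08]{KR}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\eps$.
\emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

\bibitem[KT26]{KT}
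A.~A. Klyachko and M.~S. Terekhov.
Invariant covers of multipartite hypergraphs.
arXiv:2602.10849, 2026.

\bibitem[Lov75]{Lovasz}
L.~Lov\'asz.
On minimax theorems of combinatorics (in Hungarian).
\emph{Matematikai Lapok}, 26:209--264, 1975.

\bibitem[Mad49]{Madow}
W.~G. Madow.
On the theory of systematic sampling, II.
\emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem[Von13]{Vondrak}
J.~Vondr\'ak.
Symmetry and approximability of submodular maximization problems.
\emph{SIAM Journal on Computing}, 42(1):265--304, 2013.

\bibitem[WW16]{WW}
B.~Wang and R.~Wang.
Joint mixability.
\emph{Mathematics of Operations Research}, 41(3):808--826, 2016.

\end{thebibliography}
\end{document}
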